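\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\result}[2]{\par\medskip\noindent{\bf (#1)}\ {\it #2}\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Off-shell $N_T=3$ super Yang--Mills theory\\[2mm]
on hyper-K\"ahler, hypercomplex\\[2mm]
and quaternionic K\"ahler eightfolds}

\bigskip\medskip
{\small\bf Abstract}
\end{center}

\begin{quotation}
\noindent{\small The $N_T=3$ cohomological gauge theory, which M\"ulsch and
Geyer gave on shell on hyper-K\"ahler eightfolds, is constructed off shell and
in every dimension $4n\ge8$. It uses infinitely many auxiliary fields, and no
finite covariant set exists. In eight dimensions its backgrounds are exactly
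the hypercomplex manifolds with Obata holonomy in $SL(2,\mathbb H)$, with any
hyper-Hermitian metric. On a quaternionic K\"ahler manifold of non-zero scalar
curvature the theory is impossible at constant gauge coupling, but exists for
couplings which solve an explicit differential equation.}
\end{quotation}

\section{Introduction}

A parallel spinor turns Euclidean super Yang--Mills theory (SYM) into a
cohomological gauge theory without any twist. In eight dimensions this gives
$N_T=1$ scalar supercharge for holonomy $Spin(7)$ and $N_T=2$ for holonomy
$SU(4)$ \cite{BKS,AOS}. The remaining irreducible case is the hyper-K\"ahler
one, with holonomy $Sp(4)$ and $N_T=3$. (Here $Sp(2n)$ is the compact
symplectic group acting on $\mathbb C^{2n}$.) This theory was identified by
Blau and Thompson \cite{BT} and constructed by M\"ulsch and Geyer \cite{MG}.
Its fixed points are Ward's instantons \cite{Ward}. The construction has two
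limitations: the algebra closes only on shell, and the background must be
hyper-K\"ahler. Whether curvature-dependent terms can accommodate a
quaternionic K\"ahler background was left as an open problem in \cite{MG}.

The standard off-shell formulation, due to Berkovits, closes nine supercharges
in flat space with seven auxiliary fields \cite{Ber,BBBM}. Hul\'{\i}k and
Grassi have recently rederived it together with the bound of nine \cite{HG}.
It is covariant under $Spin(7)$, and only one of the nine supercharges is a
singlet of $Sp(4)\subset Spin(7)$. On an eightfold of holonomy $Sp(4)$ it
therefore closes one supercharge out of three. Pure spinor superfields
\cite{Ced} keep full covariance, but bring in new ghosts and gauge symmetries.
Curved backgrounds can be borrowed from ten-dimensional supergravity
\cite{dMF}. Heterotic backgrounds $\mathbb R^{1,1}\times M$ with $Sp(4)$
structure, however, require $M$ to be conformally balanced and hyper-K\"ahler
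with torsion (HKT) \cite{GLP}. Position-dependent couplings have been used to
put SYM on spheres \cite{MN}, but we know of no such result for quaternionic
K\"ahler eightfolds.

Our purpose is to remove both limitations and to show how far this can be
done. We close all three supercharges off shell, covariantly and in every
dimension $4n\ge8$, with an infinite tower of ordinary auxiliary fields, and we
prove that finitely many cannot suffice. We then give a necessary and
sufficient condition on the background, allowing for all lower-order
corrections which conserve ghost number. In eight dimensions the condition
holds on compact manifolds that have no HKT metric at all. It also settles the
problem of \cite{MG}. The answer is negative at constant coupling, even
locally. It is positive for suitable varying couplings, for instance on the
whole quaternionic hyperbolic plane. All our statements concern the classical
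theory.

Section 2 contains the instanton equations, the action and its off-shell
extension. In Section 3 we determine the admissible backgrounds and specialize
to hypercomplex and quaternionic K\"ahler manifolds. The longer verifications
are collected in the Appendix.

\section{The off-shell $N_T=3$ gauge theory in $4n$ dimensions}

Let $(M,g)$ be a connected Riemannian manifold of dimension $4n$, $n\ge2$, with
orthogonal almost complex structures obeying
$I_\alpha I_\beta=-\delta_{\alpha\beta}+\epsilon_{\alpha\beta\gamma}I_\gamma$.
Let $w$ be a positive function, the inverse square of the gauge coupling. The
setting of \cite{MG} is $n=2$, $\nabla I_\alpha=0$, $w=1$.

We identify vectors with one-forms, and two-forms with skew endomorphisms
through $F(v,v')=g(Fv,v')$. The two-form of $I_\alpha$ is $\omega_\alpha$.
Indices $i,j$ refer to an orthonormal frame $e_i$, and $\Tr$ is the trace on
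$TM$. For $\zeta\in\mathbb C^3$ we write $I_\zeta=\zeta_\alpha I_\alpha$, and
likewise for any other triplet.

Let $V$ be the bundle of traceless symmetric endomorphisms which commute with
all $I_\alpha$. It is the $\mathbf 5$ of $Sp(4)$ when $n=2$. We give it the
metric
\[
\la\chi,\chi'\ra=c\,\Tr\chi\chi',\qquad c=\frac n{n-1},
\]
and put $W=V\oplus\mathbb R^3$. Forms carry the metric for which the
$e_{i_1}\wedge\dots\wedge e_{i_p}$ are orthonormal. All fields are in the
adjoint representation of a compact connected group $G$. A positive invariant
metric on its Lie algebra is understood in every bilinear expression, including
$F\wedge F$. Finally, $(a,b)=\int_M w\,\la a,b\ra\,\vol$. If $M$ is not
compact, invariance of an action means invariance of its Lagrangian up to a
divergence.

Since ${\rm End}\,TM$ is the tensor product of the quaternions with their
commutant, the field strength of a connection $A$ splits uniquely as
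\begin{equation}\label{dec}
F=F_0+I_\alpha\hat K_\alpha,\qquad
\hat K_\alpha=K_\alpha+\frac{\mu_\alpha}{2n},\qquad
K_\alpha\in V,\qquad \mu_\alpha=\la\omega_\alpha,F\ra,
\end{equation}
where $F_0$ commutes with the $I_\alpha$. The instanton equations \cite{Ward}
are $K_\alpha=\mu_\alpha=0$. We introduce
\[
E_\zeta=(K_\zeta,\ \mu\times\zeta)\in W,\qquad
\Theta_\zeta=\omega_\zeta\wedge\omega_\zeta
-\tfrac13(\zeta\cdot\zeta)\,\omega_\alpha\wedge\omega_\alpha ,
\]
and the functionals
\[
S_{\rm B}=\tfrac16(K_\alpha,K_\alpha)+\tfrac13(\mu_\alpha,\mu_\alpha),\qquad
S_{\rm T}(\zeta)=\tfrac c4\,(F\wedge F,\Theta_\zeta).
\]
For every unit vector $\zeta\in\mathbb R^3$ they are related by (see the
Appendix)
\begin{equation}\label{bog}
S_{\rm B}=\tfrac12(E_\zeta,E_\zeta)+S_{\rm T}(\zeta).
\end{equation}
The variation of $S_{\rm T}(\zeta)$ is
$\frac c2\int\la\delta A\wedge F,d^*(w\Theta_\zeta)\ra\,\vol$, and the forms
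$\delta A\wedge F$ span all three-forms at a point. Hence the
$S_{\rm T}(\zeta)$ are topological, that is, stationary at every $A$, exactly
when
\begin{equation}\label{star}
d^*(w\,\Theta_\zeta)=0\qquad\hbox{for all }\zeta .
\end{equation}
This is the only condition we shall need. It holds on every hyper-K\"ahler
manifold with $w=1$.

The multiplet consists of $A$, an odd one-form $\psi$, even scalars $\phi$ and
$\bar\phi$, and an odd section $\Lambda=(\chi,\eta)$ of $W$. Their ghost
numbers are $0,1,2,-2,-1$. Let $Z$ be the gauge transformation with parameter
$\phi$, so that $ZA=-D\phi$ and $Z=[\phi,\cdot\,]$ on covariant fields.
Regarding $\zeta\in\mathbb R^3$ as an element of $W$, we write the on-shell
transformations as
\begin{align}
Q_\zeta A&=I_\zeta\psi,\qquad Q_\zeta\psi=I_\zeta D\phi,\qquad
Q_\zeta\phi=0,\qquad Q_\zeta\bar\phi=\eta_\zeta,\label{Q1}\\
Q_\zeta\Lambda&=E_\zeta+\zeta\,Z\bar\phi .\label{Q2}
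\end{align}
The $Q_\alpha$ are odd derivations acting from the left, and they commute with
$Z$. On $A,\psi,\phi$ the quaternion relations give at once
\begin{equation}\label{alg}
\{Q_\alpha,Q_\beta\}=2\delta_{\alpha\beta}Z .
\end{equation}
In terms of the composite fields
\[
X=\tfrac13Q_\alpha K_\alpha,\qquad
Y_\gamma=-\tfrac12\epsilon_{\gamma\alpha\beta}Q_\alpha\mu_\beta,\qquad
J=(X,Y)\in W,\qquad T=\tfrac13Q_\alpha Y_\alpha ,
\]
the action is
\begin{equation}\label{S}
S=S_{\rm B}+\tfrac12(\Lambda,Z\Lambda)-(\Lambda,J)-(\bar\phi,T)
-\tfrac12(Z\bar\phi,Z\bar\phi).
\end{equation}

For the rest of this section we assume (\ref{star}). We show in the Appendix
that the $I_\alpha$ are then integrable and that, for unit $\zeta$,
\begin{equation}\label{key}
Q_\zeta E_\zeta=J-\zeta Y_\zeta,\qquad Q_\zeta Y_\zeta=T,\qquad
Q_\zeta J=ZE_\zeta+\zeta T .
\end{equation}
With the Lee form $\theta=I_1d^*\omega_1$, the composite fields become
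\begin{gather}
\la\chi,X\ra=2c\,\chi_{ij}\bigl(D_i\psi-I_1(\nabla_iI_1)\psi\bigr)_j,\qquad
Y_\alpha=\la\omega_\alpha,D\psi\ra,\nonumber\\
T=(D_i-\theta_i)D_i\phi-\{\psi_i,\psi_i\}.\label{expl}
\end{gather}
On a hyper-K\"ahler eightfold, (\ref{S}) is thus the action (2.14) of
\cite{MG}, with $\Lambda$ and $\bar\phi$ rescaled by constants. For $n>2$ it is
a cohomological theory of the same instanton equations, although $S_{\rm B}$ no
longer equals the Yang--Mills action up to a topological term. By (\ref{key}),
the algebra closes on $\Lambda$ only through the field equation $Z\Lambda=J$.

We now add auxiliary fields. Let $C^+\oplus C^-$ be the Clifford bundle of $W$,
split into its even and odd parts, with $\zeta\zeta=-|\zeta|^2$. The ordered
monomials in an orthonormal basis of $W$ are taken to be orthonormal, so left
multiplication by a unit vector is an isometry. On $C^-$, let $\pi_k$ be the
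orthogonal projection onto $W$ for odd $k$ and onto $W^\perp$ for even $k$. For
$k=0,1,2,\dots$ we introduce
\[
\hbox{bosons }B_k\in C^+,\qquad\hbox{fermions }p_k,\ r_k\in\pi_kC^- ,
\]
of ghost numbers $0,-1,1$. The scalar part of $B_0$ is not independent: we set
$B_0=Z\bar\phi+H$, where $H$ has no scalar part. With the abbreviations
\[
N_0=Z\Lambda-J+r_0+Zp_0,\qquad
N_k=r_{k-1}-Zp_{k-1}+r_k+Zp_k\quad(k\ge1),
\]
we keep (\ref{Q1}) and replace (\ref{Q2}) by
\begin{align}
Q_\zeta\Lambda&=E_\zeta+\pi_{-1}\zeta B_0,&
Q_\zeta p_k&=\tfrac12\,\pi_k\zeta\,(B_k-B_{k+1}),\nonumber\\
Q_\zeta B_k&=-\zeta N_k+\delta_{k0}\,Y_\zeta,&
Q_\zeta r_k&=\tfrac12\,\pi_k\zeta\,Z(B_k+B_{k+1}).\label{Q3}
\end{align}
The extended action is
\begin{equation}\label{Soff}
S_{\rm off}=S-\tfrac12(H,H)-\tfrac12\sum_{k\ge1}(-1)^k(B_k,B_k)
+2\sum_{k\ge0}(-1)^k(p_k,r_k).
\end{equation}
We take configurations in which only finitely many of the new fields are
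non-zero. The rules (\ref{Q3}) preserve this class, so all sums are finite. The
field equations of the new fields set them to zero, which returns (\ref{Q2})
and (\ref{S}).

\result{I}{If (\ref{star}) holds, the transformations (\ref{Q1}), (\ref{Q3})
obey (\ref{alg}) on all fields without use of the field equations. They leave
$S_{\rm off}$ invariant, and for every unit $\zeta$
\begin{equation}\label{exact}
S_{\rm off}=Q_\zeta\Psi_\zeta+S_{\rm T}(\zeta),
\end{equation}
with the gauge fermion
\[
\Psi_\zeta=\tfrac12(\Lambda,E_\zeta-\zeta B_0)-(\bar\phi,Y_\zeta)
-\sum_{k\ge0}(-1)^k\bigl(p_k,\zeta(B_k+B_{k+1})\bigr).
\]
In particular, $S$ is invariant under (\ref{Q1}), (\ref{Q2}).}

The proof is in the Appendix; the idea is the following. Enlarging $\Lambda$ to
the Clifford module $C^-$ closes the algebra, but leaves unwanted fermions in
$W^\perp$. A second module, with an action of opposite sign, turns these into
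auxiliary pairs and leaves unwanted fermions in $W$, and so on. This is the
telescoping known in algebra as the Eilenberg swindle. The use of Clifford
modules, and the trading of a derivative (here $Z$) of a field for a new field,
come from supersymmetric mechanics \cite{PT}. Infinite sets of auxiliary fields
are familiar from harmonic superspace, where the nearest analogue is the
$(0,4)$ chiral fermion multiplet of \cite{GS}.

Two consequences may be noted. First, let $M$ be compact and let the gauge
bundle admit an instanton. Then $S_{\rm T}(\zeta)=0$ by (\ref{bog}), so the
fixed-point equation $E_\zeta=0$ of a single supercharge already implies all
the instanton equations. For hyper-K\"ahler manifolds this kind of argument is
known \cite{Ver}.

Second, for $n=2$ in flat space $W$ is the chiral spinor representation
$\mathbf 8_s$, and (\ref{Q1}), (\ref{Q2}) are restrictions of the
$Spin(8)$-covariant SYM rules with $\zeta\in\mathbf 8_s$. Since $Spin(8)$ is
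transitive on unit spinors, (\ref{key}) holds for all of them, and the proof of
(I) applies unchanged. The same tower therefore closes all eight chiral
supercharges with $Spin(8)$ unbroken.

It is natural to ask for a shorter tower. By a {\it finite covariant
completion} we mean an extension of the flat theory by even and odd fields in a
finite-dimensional representation of $G\times Sp(2n)$, such that
\begin{itemize}
\item the Lagrangian and the $Q_\alpha$ are local, smooth in the fields, and
invariant under translations, $Sp(2n)$ and gauge transformations;
\item the $Q_\alpha$ are symmetries and obey (\ref{alg}) off shell;
\item the new fields are auxiliary: on constant fields the origin is a critical
point whose Hessian in the new fields is non-degenerate, and their elimination
gives (\ref{Q1}), (\ref{Q2}) and (\ref{S}).
\end{itemize}
Invariance under $Sp(2n)$ is what allows a completion to be carried over to
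hyper-K\"ahler manifolds.

\result{II}{For non-abelian $G$ there is no finite covariant completion.}

This is proved in the Appendix by a parity count in the spirit of Siegel and
Ro\v cek \cite{SR}. The algebra requires an even number of fermions of type
$V$, while $\chi$ occurs once and auxiliary fermions come in pairs.

\section{The theory on hypercomplex and quaternionic K\"ahler manifolds}

We now drop the assumption (\ref{star}) and ask whether correction terms can
make up for its failure. We admit the actions
\begin{equation}\label{Sdef}
S'=S+S_1[A,\psi,\phi,\bar\phi]+(\Lambda,m\psi),
\end{equation}
where $m:T^*M\to W$ is any bundle map and $S_1$ is any local gauge-invariant
functional of ghost number zero. In the transformations we admit
position-dependent parameters $\zeta_\alpha(x)\in\mathbb R^3$, one for each
supercharge $Q'_\alpha$, and an extra term $b_\alpha\phi$ in $Q'_\alpha\psi$,
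with arbitrary one-forms $b_\alpha$. For simple $G$ this includes every
correction of lower dimension that gauge invariance and ghost number allow. In
particular it covers curvature couplings, Chern--Simons terms and changes of
the connection on $TM$. No Killing spinor equation is imposed. We ask only that
the $N_T=3$ algebra hold on the gauge field,
\[
\{Q'_\alpha,Q'_\beta\}A=-2\delta_{\alpha\beta}D(s^2\phi),
\]
for some nowhere vanishing function $s$.

The freedom in the transformations can be removed. The left-hand side equals
\[
-2(\zeta_\alpha\cdot\zeta_\beta)D\phi
+(I_{\zeta_\alpha}b_\beta+I_{\zeta_\beta}b_\alpha)\phi .
\]
Hence the $\zeta_\alpha/s$ are orthonormal, and they are positively oriented
for a suitable sign of $s$. We rotate $I_\alpha$ and $\eta_\alpha$ to this
frame and multiply each field of ghost number $q$ by $s^q$. This preserves the
form (\ref{Sdef}), makes the parameters constant and sets $s=1$. The algebra
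then gives $b_\alpha=0$. It is therefore enough to consider (\ref{Q1}),
(\ref{Q2}) for an arbitrary triple $I_\alpha$.

\result{III}{An action (\ref{Sdef}) invariant under the three $Q_\alpha$ exists
if and only if (\ref{star}) holds. It then equals $S$ up to a topological term.}

Sufficiency is contained in (I). For necessity, fix a unit $\zeta$ and restrict
to $\bar\phi=\eta_\zeta=0$. This locus is preserved by $Q_\zeta$, and on it
$\Lambda\perp\zeta$ and $Q_\zeta\Lambda=E_\zeta$. Since $\psi$ and $\phi$ have
positive ghost number, $S_1$ reduces to a functional of $A$. Since (\ref{key})
holds in flat space, the part of $J$ orthogonal to $\zeta$ differs from
$Q_\zeta E_\zeta$ only by a term without derivatives of $\psi$. Thus, for some
bundle map $m_\zeta$ with values in $\zeta^\perp$,
\[
S'=S_{\rm B}+S_1[A]+\tfrac12(\Lambda,Z\Lambda)-(\Lambda,Q_\zeta E_\zeta)
+(\Lambda,m_\zeta\psi).
\]
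Using $Q_\zeta^2E_\zeta=ZE_\zeta$ and (\ref{bog}), we obtain
\[
Q_\zeta S'=Q_\zeta\bigl(S_{\rm T}(\zeta)+S_1[A]\bigr)+(E_\zeta,m_\zeta\psi)
-(\Lambda,m_\zeta I_\zeta D\phi).
\]
Only the last term contains $\Lambda$, so $m_\zeta=0$. As $I_\zeta\psi$ is an
arbitrary variation of $A$, the sum $S_{\rm T}(\zeta)+S_1[A]$ is topological.
The $S_{\rm T}(\zeta)$ add up to zero over an orthonormal basis. Hence $S_1[A]$
and each $S_{\rm T}(\zeta)$ are topological, which is (\ref{star}). Now
(\ref{key}) holds, so $m_\zeta=0$ for all $\zeta$ means $m=0$. Then $S_1$ is
invariant by itself, and the term containing $\eta_\zeta$ in $Q_\zeta S_1$
shows that it does not depend on $\bar\phi$. This proves (III).

Because $\Theta_\zeta$ is a traceless quadratic form in $\zeta$, (\ref{star})
is equivalent to
\begin{equation}\label{null}
d^*(w\,\omega_u\wedge\omega_u)=0\qquad
\hbox{for all }u\in\mathbb C^3\hbox{ with }u\cdot u=0 .
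\end{equation}
Up to a rotation and a factor, $u=(0,1,i)$, and then $\omega_u$ has type
$(2,0)$ with respect to $I_1$. In eight dimensions this condition can be solved
completely. Recall that a hypercomplex manifold, one with integrable
$I_\alpha$, has a unique torsion-free connection $\nabla^{\rm O}$ preserving
the $I_\alpha$, the Obata connection \cite{Ob}.

\result{IV}{For $n=2$ the theory exists if and only if $(M,I_\alpha)$ is
hypercomplex and $w^2\vol$ is parallel for the Obata connection. Thus the Obata
holonomy must lie in $SL(2,\mathbb H)$, and every hyper-Hermitian metric is
then admissible, with $w$ fixed up to a constant. Each conformal class of such
metrics contains one with $w=1$.}

Indeed, $\omega_u^2$ is self-dual for $n=2$, so (\ref{null}) says that
$w\omega_u^2$ is closed. We already know that it implies integrability. The
group $GL(2,\mathbb H)$ acts on $(4,0)$-forms by a real factor \cite{BDV}.
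Hence $\nabla^{\rm O}(w\omega_u^2)=b\otimes w\omega_u^2$ with a real one-form
$b$, and
\[
d(w\omega_u^2)=b^{0,1}\wedge w\omega_u^2,\qquad
\nabla^{\rm O}(w^2\vol)=2b\otimes w^2\vol .
\]
Each of these vanishes exactly when $b=0$. The last claim follows by rescaling
$g$.

Every hypercomplex nilmanifold has Obata holonomy in $SL(n,\mathbb H)$, but it
has an HKT metric only if its hypercomplex structure is abelian \cite{BDV}.
Non-abelian examples exist in dimension eight \cite{FG}. These compact
manifolds carry $N_T=3$ SYM at constant coupling, although they lie outside the
class of \cite{GLP}.

Let us turn to a quaternionic K\"ahler manifold with scalar curvature
$R=4n(n+2)\nu$. As in \cite{MG}, the parameters are sections of its rank three
bundle of complex structures. By the reduction above, they amount to a frame
$I_\alpha$ of this bundle. In any such frame (see, e.g., \cite{AMP})
\begin{equation}\label{qk}
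\nabla I_1=a_3\otimes I_2-a_2\otimes I_3,\qquad
da_1+a_2\wedge a_3=-\nu\,\omega_1,
\end{equation}
and cyclically. We write
\[
w=h^{-3},\qquad \xi=d\log h .
\]

\result{V}{The theory exists in the frame $I_\alpha$ if and only if
$a_\alpha=I_\alpha\xi$. This requires
\begin{equation}\label{hess}
\nabla\xi=\tfrac12\bigl(I_\alpha\xi\otimes I_\alpha\xi-\xi\otimes\xi-\nu g\bigr).
\end{equation}
Conversely, on a simply connected manifold every solution $h>0$ of
(\ref{hess}) yields such a frame. If $R\neq0$, the theory exists on no open set
at constant coupling, and on no compact manifold for any coupling.}

The first three assertions are derived in the Appendix. For the last, note that
$\nabla\xi=-\frac\nu2g$ at every critical point of $h$. If $\nu\ne0$, then $h$
cannot be constant, and it cannot have both a maximum and a minimum. In
particular, the $R$-dependent terms sought in \cite{MG} do not exist. Equations
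of the type (\ref{hess}) occur in the study of hypercomplex structures on
quaternionic K\"ahler manifolds \cite{AMP}; what is new here is that this
equation governs the gauge coupling.

When $a_\alpha=I_\alpha\xi$, (\ref{qk}) gives $\theta=2\xi$, and (\ref{expl})
makes the action explicit. On an eightfold it reads
\begin{align}
S=\int_M\frac{\vol}{h^3}\,\Bigl\{&\tfrac14F_{ij}F_{ij}
+\tfrac1{12}\la F\wedge F,\omega_\alpha\wedge\omega_\alpha\ra
-\bar\phi\,(D_i-2\xi_i)D_i\phi-\tfrac12[\phi,\bar\phi]^2\nonumber\\
&-4\chi_{ij}(D_i-2\xi_i)\psi_j-\eta_\alpha\,\omega_{\alpha ij}D_i\psi_j
\nonumber\\
&+\bar\phi\{\psi_i,\psi_i\}+\chi_{ij}[\phi,\chi_{ij}]
+\tfrac12\eta_\alpha[\phi,\eta_\alpha]\Bigr\}.\label{Sqk}
\end{align}

Equation (\ref{hess}) has solutions for both signs of $R$. On $\mathbb HH^n$,
with $\nu=-4$, let $\ell$ be the distance from a point. Its Hessian is
$2\coth2\ell$ on the vectors $I_\alpha\nabla\ell$, and $\coth\ell$ on the
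orthogonal complement of the quaternionic line through $\nabla\ell$.
Substitution shows that $h=\cosh^2\ell$ is a global solution. In the same way
$h=\cos^2\ell$ is a solution on $\mathbb HP^n\setminus\mathbb HP^{n-1}$, with
$\nu=4$.

There are also non-symmetric examples. Let $(M_0,g_0)$ be hyper-K\"ahler of
dimension $4n-4$, with K\"ahler forms $\varpi_\alpha$. Let $P\to M_0$ be a
principal $\mathbb R^3$- or torus bundle with connection forms
$\vartheta_\alpha$ such that $d\vartheta_\alpha=2\varpi_\alpha$. On
$\mathbb R\times P$ put
\[
g=dt^2+e^{2t}g_0+e^{4t}\vartheta_\alpha\vartheta_\alpha,\qquad
\omega_1=e^{2t}(\varpi_1+dt\wedge\vartheta_1)+e^{4t}\vartheta_2\wedge\vartheta_3,
\]
and cyclically. Metrics of this kind are known from \cite{dA}. Differentiation
gives $d\omega_1=a_3\wedge\omega_2-a_2\wedge\omega_3$ with
$a_\alpha=2e^{2t}\vartheta_\alpha=I_\alpha(2\,dt)$. So the $\omega_\alpha$
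generate a differential ideal and $\omega_\alpha\wedge\omega_\alpha$ is closed,
which by Swann's criterion \cite{Sw} makes $g$ quaternionic K\"ahler. These
$a_\alpha$ are the forms in (\ref{qk}), because the $(3,0)$ part of
$d(\omega_2+i\omega_3)$ determines $a_1$, and cyclically. Hence $\nu=-4$, and
the theory exists globally with $h=e^{2t}$. Taking for $M_0$ the Taub--NUT
space and $P=M_0\times\mathbb R^3$, we obtain a complete eightfold.

The non-existence statements of this section concern supercharges of ghost
number one which square to gauge transformations, as in \cite{MG}. Supercharges
which mix the two chiralities and square to an isometry are not covered.
Whether a compact quaternionic K\"ahler eightfold supports such an algebra is a
separate question, which we leave open.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

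\noindent{\it The identity (\ref{bog}).}
Contracting $(F\wedge F)_{ijkl}=2(F_{ij}F_{kl}-F_{ik}F_{jl}+F_{il}F_{jk})$ with
$\frac14\omega_{\zeta ij}\omega_{\zeta kl}$ gives
$2\mu_\zeta^2-\Tr(FI_\zeta FI_\zeta)$. For unit $\zeta$, inserting (\ref{dec})
yields
\begin{equation}\label{FF}
\la F\wedge F,\omega_\zeta\wedge\omega_\zeta\ra
=2\mu_\zeta^2-2\Tr\hat K_\zeta^2+\Tr F_0^2+\Tr\hat K_\alpha\hat K_\alpha .
\end{equation}
We have $\Tr\hat K_\zeta^2=\Tr K_\zeta^2+\mu_\zeta^2/n$ and
$|E_\zeta|^2=c\Tr K_\zeta^2+\mu_\alpha\mu_\alpha-\mu_\zeta^2$. Therefore
$|E_\zeta|^2+\frac c2\la F\wedge F,\omega_\zeta\wedge\omega_\zeta\ra$ does not
depend on $\zeta$. Equating it with its average over an orthonormal basis gives
(\ref{bog}). For $n=2$, the sum of (\ref{FF}) over such a basis also shows that
the density of $S_{\rm B}$ equals the first two terms of (\ref{Sqk}).

\medskip\noindent{\it Integrability and the identities (\ref{key}), (\ref{expl}).}
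Take $u=(0,1,i)$ and let types refer to $I_1$. The $Sp(2n)$-invariant forms of
type $(2n,2n-4)$ form a line, so $*\omega_u^2$ is a non-zero constant multiple
of $\omega_u^n\wedge\bar\omega_u^{n-2}$. By (\ref{null}), the form
$w\,\omega_u^n\wedge\bar\omega_u^{n-2}$ is closed. Its product with any
$(1,0)$-form $b$ vanishes, and differentiating this gives
$(db)^{0,2}\wedge\bar\omega_u^{n-2}=0$. Multiplication by $\bar\omega_u^{n-2}$
is injective on $(0,2)$-forms, so $(db)^{0,2}=0$. Thus $I_1$ is integrable, and
by rotation so is every $I_\zeta$ with $|\zeta|=1$.

The image of $I_u$ is $T^{0,1}M$. From $I_u^2=0$ and
$I_uI_\alpha I_u=-2u_\alpha I_u$ we get
\[
F(I_uv,I_uv')=2g(I_u\hat K_uv,v').
\]
Hence $F^{0,2}$ determines $\hat K_u$ linearly. The one-form $Q_uA=I_u\psi$ has
type $(1,0)$, so $Q_uF=D(I_u\psi)$ has no $(0,2)$ part. Consequently
$Q_u\hat K_u=0$ for every null $u$. The symmetric part of
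$Q_\alpha\hat K_\beta$ is therefore proportional to $\delta_{\alpha\beta}$. For
unit $\zeta$ and some $Y_0$, this means
\begin{equation}\label{Qmu}
Q_\zeta K_\zeta=X,\qquad
Q_\alpha\mu_\beta=\delta_{\alpha\beta}Y_0-\epsilon_{\alpha\beta\gamma}Y_\gamma .
\end{equation}
Then $Q_\zeta(\mu\times\zeta)=-(Y\times\zeta)\times\zeta=Y-\zeta Y_\zeta$, which
gives the first identity in (\ref{key}). In any oriented orthonormal basis
\[
Q_1Y_1=-Q_1Q_2\mu_3=Q_2Q_1\mu_3=Q_2Y_2 ,
\]
which gives the second. The third follows by applying $Q_\zeta$ to the first.

For a one-form $b$ we have
$\la\omega_\beta,Db\ra=-(D_i-\theta^{(\beta)}_i)(I_\beta b)_i$, where
$\theta^{(\beta)}=I_\beta d^*\omega_\beta$ and $\beta$ is not summed. Put
$b=I_\alpha\psi$. The diagonal part of (\ref{Qmu}) shows that the three
$\theta^{(\beta)}$ agree. The off-diagonal part gives
$Y_\gamma=-(D_i-\theta_i)(I_\gamma\psi)_i=\la\omega_\gamma,D\psi\ra$, and
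$T=Q_1Y_1$ takes the stated form. Finally, $\Tr\chi K_1=F(e_i,I_1\chi e_i)$.
Replacing $F$ by $D(I_1\psi)$ gives
$\Tr\chi X=2g(I_1\chi e_i,D_i(I_1\psi))$, which completes (\ref{expl}).

\medskip\noindent{\it Proof of (I).}
Let $|\zeta|=1$ and write $Q=Q_\zeta$, $E=E_\zeta$. The rules are linear in
$\zeta$, so (\ref{alg}) follows from $Q^2=Z$. The scalar part of $QB_0$ is
$\la\zeta,N_0\ra+Y_\zeta=Z\eta_\zeta$. This agrees with $Q(Z\bar\phi)$, so the
constraint on $B_0$ is respected. From the definitions, from
$\pi_{k-1}+\pi_k=1$ and from (\ref{key}) we have
\begin{gather}
\pi_{-1}N_0=Z\Lambda-J,\qquad \pi_kN_k=r_k+Zp_k,\qquad
\pi_kN_{k+1}=r_k-Zp_k,\nonumber\\
Q(\zeta B_k)=N_k+\delta_{k0}\,\zeta Y_\zeta,\qquad
QN_k=\zeta ZB_k-\delta_{k0}\,\zeta T .\label{aux}
\end{gather}
Since $\pi_0\zeta=0$ and $\la\zeta,E\ra=0$, it follows that
\begin{align*}
Q^2\bar\phi&=\la\zeta,\zeta B_0\ra=Z\bar\phi,\\
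Q^2\Lambda&=(J-\zeta Y_\zeta)+(Z\Lambda-J)+\zeta Y_\zeta=Z\Lambda,\\
Q^2B_k&=ZB_k-\delta_{k0}T+\delta_{k0}T=ZB_k,\\
Q^2p_k&=\tfrac12\pi_k(N_k-N_{k+1})=Zp_k,\\
Q^2r_k&=\tfrac12Z\pi_k(N_k+N_{k+1})=Zr_k .
\end{align*}
Write $\|a\|^2=(a,a)$. By (\ref{key}) and (\ref{aux}), the pieces of
$\Psi_\zeta$ vary as
\begin{align*}
\tfrac12Q(\Lambda,E-\zeta B_0)&=\tfrac12\|E\|^2-\tfrac12\|\pi_{-1}\zeta B_0\|^2\\
&\quad+\tfrac12(\Lambda,Z\Lambda)-(\Lambda,J)+(\eta_\zeta,Y_\zeta),\\
-Q(\bar\phi,Y_\zeta)&=-(\eta_\zeta,Y_\zeta)-(\bar\phi,T),\\
-Q\bigl(p_k,\zeta(B_k+B_{k+1})\bigr)&=-\tfrac12\|\pi_k\zeta B_k\|^2
+\tfrac12\|\pi_k\zeta B_{k+1}\|^2+2(p_k,r_k).
\end{align*}
We add these, with the signs $(-1)^k$ in the last line, and use
$\|\pi_{k-1}\zeta B_k\|^2+\|\pi_k\zeta B_k\|^2=\|B_k\|^2$. The result is
$S_{\rm off}-S_{\rm B}+\frac12\|E\|^2$, which by (\ref{bog}) is (\ref{exact}).
Finally, $Q^2\Psi_\zeta=Z\Psi_\zeta=0$ by gauge invariance, and
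$QS_{\rm T}(\zeta)=0$ by (\ref{star}). Hence $QS_{\rm off}=0$.

\medskip\noindent{\it Proof of (II).}
Suppose that a completion exists. The constant fields form a finite-dimensional
superspace, on which the $Q_\alpha$ are vector fields annihilating the
Lagrangian $L$. Choose a maximal torus $G_0\subset G$, a root $\rho$, and a
small $\phi_0$ in the Lie algebra of $G_0$ with $\rho(\phi_0)\ne0$. Let $x_0$
be the point at which $\phi=\phi_0$, the other original fields vanish, and the
auxiliary fields solve their equations. By the implicit function theorem it is
unique near the origin, and so it is fixed by $G_0\times Sp(2n)$.

Every term of (\ref{S}) is at least quadratic in the fields other than $\phi$,
so $x_0$ is a critical point of $L$. Differentiating $Q_\alpha L=0$ shows that
$Q_\alpha(x_0)$ lies in the kernel of the Hessian. Its components along the
original fields vanish by (\ref{Q1}), (\ref{Q2}), and the auxiliary block of
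the Hessian is invertible for small $\phi_0$. Hence $Q_\alpha(x_0)=0$, and the
algebra (\ref{alg}) can be linearized at $x_0$.

Consider the complexified fluctuations of weight $\rho$ and $Sp(2n)$-type $V$,
and let $U$ be the multiplicity space of the odd ones. Since $\phi$ is an
$Sp(2n)$ singlet, the linearized $Z$ acts on these fluctuations as the non-zero
number $\rho(\phi_0)$. So $Q_1Q_2$ and $Q_2Q_3$ are invertible, anticommuting
operators on $U$. Taking determinants, we see that $\dim U$ is even.

Among the original fields only $\chi$ is of type $V$, and it contributes $1$ to
$\dim U$. Let $\mathcal R$ be the multiplicity space of $V$ among the auxiliary
fermions. The complexification of $V$ is irreducible and has an invariant
symmetric form. The Hessian at the origin therefore induces a non-degenerate
$G$-invariant skew form $\Sigma$ on $\mathcal R$, which pairs the weight spaces
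$\mathcal R_\rho$ and $\mathcal R_{-\rho}$. Let $\kappa$ represent the Weyl
reflection in the $SU(2)$ belonging to $\rho$. It exchanges these two spaces,
and $\kappa^2=-1\in SU(2)$ acts trivially on them, because their $SU(2)$
weights are $\pm2$. For $x,y\in\mathcal R_\rho$ we get
\[
\Sigma(y,\kappa x)=\Sigma(\kappa y,x)=-\Sigma(x,\kappa y).
\]
Thus $\mathcal R_\rho$ carries a non-degenerate skew form, and
$\dim U=1+\dim\mathcal R_\rho$ is odd. This is a contradiction.

\medskip\noindent{\it Proof of (V).}
By (III) we have to solve (\ref{null}). For $u=(0,1,i)$, (\ref{qk}) gives
$\nabla\omega_u=-ia_1\otimes\omega_u+ia_u\otimes\omega_1$. With
$y=-3\xi-2ia_1$, the condition becomes
\begin{equation}\label{cond}
(I_uy+iI_1a_u)\wedge\omega_u+i\,I_ua_u\wedge\omega_1=0 .
\end{equation}
Under our identification of forms and vectors, $I_1=-i$ on $(1,0)$-forms. The
operator $I_u$ annihilates them and maps the $(0,1)$-forms isomorphically onto
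them. With $b=a_u^{0,1}$, the $(2,1)$ part of (\ref{cond}) reads
$b\wedge\omega_u=i\,I_ub\wedge\omega_1$. Regard both sides as maps from
$T^{0,1}M$ to $(2,0)$-forms. The left side has rank at most one, and the right
side has rank $2n-1\ge3$ unless $b=0$. So $b=0$, and (\ref{cond}) is equivalent
to $a_u=-I_uy$. Its real and imaginary parts are
\[
I_2a_2=I_3a_3=-3\xi-2I_1a_1 .
\]
Together with their cyclic permutations they give $a_\alpha=I_\alpha\xi$.
Conversely, this relation solves (\ref{cond}). It is invariant under constant
rotations of the frame, so it implies (\ref{null}) for every null $u$.

The relation says that the frame is parallel for the metric connection with
connection forms $a_\alpha-I_\alpha\xi$ on the bundle of complex structures.
This connection does not depend on the choice of frame. By (\ref{qk}), the
first component of its curvature is
\[
-\nu\,\omega_1-e_i\wedge I_1\nabla_i\xi+I_2\xi\wedge I_3\xi .
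\]
Evaluating it on $(v,I_1v')$, we find that it vanishes exactly when
\begin{equation}\label{flat}
\nabla\xi+\nabla\xi(I_1\,\cdot\,,I_1\,\cdot\,)
=I_2\xi\otimes I_2\xi+I_3\xi\otimes I_3\xi-\nu g .
\end{equation}
The right-hand side of (\ref{hess}), substituted for $\nabla\xi$, solves
(\ref{flat}) and its cyclic permutations. It is the only solution, since a
bilinear form which changes sign under $I_1$ and $I_2$ is invariant under
$I_3$. Hence the connection is flat if and only if (\ref{hess}) holds. Flatness
is necessary for a parallel frame, and on a simply connected manifold it is
sufficient.

\end{document}
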